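\documentclass[12pt,twoside,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{cite}
\usepackage{geometry}
\allowdisplaybreaks
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\ml}{\mathcal{L}}
\newcommand{\mb}{\mathcal{B}}
\newcommand{\mi}{\mathcal{I}}
\newcommand{\md}{\mathcal{D}}
\newcommand{\ms}{\mathcal{S}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of a mass threshold]{A short proof of the mass threshold for infinite-time blowup in a chemotaxis model with split population}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
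Consider the chemotaxis system
\begin{align*}
\partial_t u & = \dv(\nabla u - u \nabla w) + \theta v -u, \\
\partial_t v & = u - \theta v, \\
\partial_t w & = D \Delta w - \alpha w + v
\end{align*}
in a smooth bounded planar domain, with no-flux boundary conditions. Lauren\c cot and Stinner showed that its solutions are global, that they are bounded when the mass of $u+v$ lies below an explicit threshold, and that some of them blow up in infinite time for almost every larger mass. We give a short proof of these results. A single estimate, which is linear in the supremum of $v$, yields both global existence and boundedness. Splitting the Liapunov functional into two parts shows that, for suitable data, the supremum of $u$ tends to infinity as $t\to\infty$, and not only along a sequence of times. The required bound on steady states is proved directly.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%
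\section{Introduction}
%%%%%%%%%%%%%%%%

Let $\Omega\subset\RR^2$ be a bounded domain with smooth boundary, and let $D$, $\alpha$, and $\theta$ be positive constants. We consider a population whose members switch between a moving state, with density $u$, and a static state, with density $v$. The static individuals release a chemical, with concentration $w$, which attracts the moving ones. This leads to the system
\begin{subequations}\label{sys}
\begin{align}
\partial_t u & = \dv(\nabla u - u \nabla w) + \theta v -u &&\text{in } (0,\infty) \times \Omega, \label{equ} \\
\partial_t v & = u - \theta v && \text{in } (0,\infty) \times \Omega, \label{eqv} \\
\partial_t w & = D \Delta w - \alpha w + v && \text{in } (0,\infty) \times \Omega, \label{eqw} \\
\nabla u\cdot \mathbf{n} & = \nabla w\cdot \mathbf{n} =0 && \text{on } (0,\infty) \times \partial \Omega, \label{bc} \\
(u,v,w)(0) & = (u_0,v_0,w_0) && \text{in } \Omega. \label{ic}
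\end{align}
\end{subequations}

Without the exchange term $\theta v-u$ in \eqref{equ}, a critical mass for blowup in infinite time was found by Tao and Winkler \cite{TW2017}, for radial solutions of a simplified model, and by Lauren\c cot \cite{La2019} in general domains. Concentration of the unbounded radial solutions is studied in \cite{So2025}. Recently, Li and Li \cite{LL2026} obtained unbounded solutions for every supercritical mass in a version without exchange term and with an elliptic equation for the chemical, using the pointwise estimates of \cite{Li1999}. For \eqref{sys} itself, the critical mass phenomenon is due to Lauren\c cot and Stinner \cite{LS2021}. The purpose of this note is to give a much shorter proof of their three theorems, which we now state.

We write $\|\cdot\|_p$ for the norm of $L_p(\Omega)$ and set $W^2_{3,\mb}(\Omega):=\{f\in W^2_3(\Omega) : \nabla f\cdot\mathbf{n}=0 \text{ on }\partial\Omega\}$. A subscript $+$ denotes the cone of nonnegative functions. For a weak solution, \eqref{equ} and \eqref{eqw}, together with \eqref{bc}, hold in $W^1_{3/2}(\Omega)'$ in the usual variational sense. The first result concerns well-posedness.

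\begin{theorem}\label{thm1}
Let $(u_0,v_0,w_0)\in W^1_{3,+}(\Omega;\RR^3)$ and $M:=\|u_0+v_0\|_1>0$. Then \eqref{sys} has a unique weak solution with
\begin{equation}\label{class}
u,w \in C([0,\infty);W^{1}_{3}(\Omega)) \cap C^1([0,\infty); W^1_{3/2}(\Omega)'), \qquad v \in C^1([0,\infty);W^1_{3}(\Omega)).
\end{equation}
It is nonnegative, it satisfies $\|(u+v)(t)\|_1=M$ for $t\ge0$, and
\begin{equation*}
u,w\in C((0,\infty);W^{2}_{3,\mb}(\Omega)) \cap C^1((0,\infty); L_3(\Omega)).
\end{equation*}
\end{theorem}

By uniqueness, radially symmetric data in a ball give radially symmetric solutions. Below the threshold, all solutions are bounded.

\begin{theorem}\label{thm2}
In the setting of Theorem~\ref{thm1}, assume that either
\begin{enumerate}
\item[(a)] $M<4\pi(1+\theta)D$, or
\item[(b)] $\Omega=B_R(0)$, the initial data are radially symmetric, and $M<8\pi(1+\theta)D$.
\end{enumerate}
Then $\sup_{t\ge0}\{\|u(t)\|_\infty+\|v(t)\|_\infty+\|w(t)\|_\infty\}<\infty$.
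\end{theorem}

Above the threshold, blowup occurs for some initial data in
\begin{equation*}
\mi_M:=\{(u_0,v_0,w_0)\in W^1_{3,+}(\Omega)\times W^1_{3,+}(\Omega)\times W^2_{2,+}(\Omega) : \|u_0+v_0\|_1=M\}.
\end{equation*}

\begin{theorem}\label{thm3}
Assume that either
\begin{enumerate}
\item[(a)] $M\in(4\pi(1+\theta)D,\infty)\setminus(4\pi(1+\theta)D\,\NN)$, or
\item[(b)] $\Omega=B_R(0)$ and $M>8\pi(1+\theta)D$.
\end{enumerate}
Then there are initial data in $\mi_M$, radially symmetric in case~(b), for which
\begin{equation}\label{growup}
\lim_{t\to\infty}\|u(t)\|_\infty=\infty.
\end{equation}
\end{theorem}

We keep the Liapunov functional discovered in \cite{LS2021}. We also keep two classical strategies: the Trudinger--Moser inequality for subcritical masses \cite{GZ1998,NSY1997}, and the comparison of the initial energy with the energy of steady states for supercritical masses \cite{Ho2002,HW2001,SS2001}. The simplifications are as follows.

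In Section~\ref{sec2} we split the Liapunov functional into two parts. One of them is the functional of \cite{La2019}, and we observe that it obeys a linear differential inequality. As a result, a bound on $u$ along a single sequence of times $t_j\to\infty$ already produces a steady state. This gives the full limit in \eqref{growup}; the argument in the arXiv version of \cite{LS2021} assumes a bound for all times and so gives the upper limit.

Section~\ref{sec3}, which is independent of Section~\ref{sec2}, contains the proof of Theorem~\ref{thm1}. Its core is Lemma~\ref{lemsup}, which bounds the supremum of $u$ linearly in terms of the supremum of $v$. The absorption argument in its proof is common in chemotaxis, see \cite{BBTW2015}; the point here is to use it with the scale-invariant exponents. The coefficient in this bound is small when $v$ is uniformly integrable, and Theorem~\ref{thm2} follows at once in Section~\ref{sec4}. This one lemma replaces both chains of a priori estimates in \cite[Sections~3.3 and~4]{LS2021}.

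Theorem~\ref{thm3} is proved in Section~\ref{sec5}. The lower bound on the energy of steady states is quoted in \cite{LS2021} from \cite{HW2001}. We only need an upper bound on $\int_\Omega e^w\dd x$, and we prove it. The underlying quantization is known \cite{HW2001,SS2000,WW2002}, and our proof combines known devices: the estimate of Brezis and Merle \cite{BM1991}, the symmetrization of Ohtsuka and Suzuki \cite{OS2003}, and conformal reflection at the boundary. Finally, taking $u_0=\theta v_0$ and $\partial_tw(0)=0$ reduces the construction of initial data to a short computation with truncated logarithms, as in \cite{Mo1971}.

Apart from linear elliptic and parabolic theory, we quote only the Trudinger--Moser inequality and the boundary regularity of conformal maps. Throughout, $A:=-D\Delta+\alpha$ with Neumann boundary conditions, and
\begin{equation*}
z:=\partial_tw=v-Aw, \qquad m:=\frac{M}{1+\theta}.
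\end{equation*}
The letter $C$ stands for positive constants which may depend on the solution under consideration, but not on time.

%%%%%%%%%%%%%%%%
\section{The Liapunov functional and its two parts}\label{sec2}
%%%%%%%%%%%%%%%%

In this section $(u,v,w)$ is a solution given by Theorem~\ref{thm1}. We use three further properties, proved in Lemmas~\ref{lemreg} and~\ref{lempos}: $u$ and $v$ are positive in $(0,\infty)\times\overline\Omega$, the function $z$ belongs to $C((0,\infty);W^2_{3,\mb}(\Omega))\cap C^1((0,\infty);L_3(\Omega))$, and
\begin{equation}\label{zbound}
\sup_{t\ge1}\|z(t)\|_2<\infty .
\end{equation}
For $f\ge0$ and $\varphi\in W^1_2(\Omega)$, define
\begin{align*}
a(\varphi)&:=D\|\nabla\varphi\|_2^2+\alpha\|\varphi\|_2^2, & Z(\varphi)&:=\int_\Omega e^\varphi\dd x,\\
E(f,\varphi)&:=\int_\Omega f(\ln f-1-\varphi)\dd x, & J(\varphi)&:=\frac{a(\varphi)}2-m\ln Z(\varphi).
\end{align*}
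Young's inequality $r(\ln r-1-s)\ge-e^s$, used with $s=\varphi$ and with $s=\varphi-\ln Z(\varphi)$, gives
\begin{equation}\label{young}
E(f,\varphi)\ge-Z(\varphi), \qquad E(f,\varphi)\ge-1-\|f\|_1\ln Z(\varphi).
\end{equation}
Up to an additive constant, the functional of \cite{LS2021} is $\ml:=\ml_1+\ml_2$, where
\begin{equation*}
\ml_1:=E(u,w)+\frac\theta2a(w)+\frac12\|z\|_2^2, \qquad \ml_2:=\frac1\theta E(\theta v,w)+\frac12a(w).
\end{equation*}
By \eqref{young} and mass conservation,
\begin{equation}\label{lower}
\ml\ge(1+\theta)J(w)-1-\frac1\theta\ge-M\ln Z(w)-1-\frac1\theta .
\end{equation}

\begin{lemma}\label{lemL}
For $t>0$,
\begin{equation}\label{Lid}
\ddt\ml+\md=0, \qquad \ddt\ml_1+(1+\theta)\ml_1\le\theta\ml+\frac12\|z\|_2^2,
\end{equation}
where $\md$ is the following sum of nonnegative terms:
\begin{equation*}
\md:=\int_\Omega u|\nabla(\ln u-w)|^2\dd x+\int_\Omega(u-\theta v)(\ln u-\ln(\theta v))\dd x+a(z)+(1+\theta)\|z\|_2^2.
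\end{equation*}
\end{lemma}

\begin{proof}
Since $v=z+Aw$, we have $u=\partial_tv+\theta v=\partial_tz+Az+\theta z+\theta Aw$, so that
\begin{equation*}
\int_\Omega uz\dd x=\ddt\Big(\frac12\|z\|_2^2+\frac\theta2a(w)\Big)+a(z)+\theta\|z\|_2^2 .
\end{equation*}
Testing \eqref{equ} with $\ln u-w$ and \eqref{eqv} with $\ln(\theta v)-w$, we therefore obtain
\begin{align*}
\ddt\ml_1&=\int_\Omega(\theta v-u)(\ln u-w)\dd x-\int_\Omega u|\nabla(\ln u-w)|^2\dd x-a(z)-\theta\|z\|_2^2,\\
\ddt\ml_2&=\int_\Omega(u-\theta v)(\ln(\theta v)-w)\dd x-\|z\|_2^2 .
\end{align*}
The sum of these identities is the first assertion. The second follows from the convexity of $E(\cdot,w)$:
\begin{align*}
\ddt\ml_1\le\int_\Omega(\theta v-u)(\ln u-w)\dd x&\le E(\theta v,w)-E(u,w)\\
&=\theta\ml_2-\ml_1+\frac12\|z\|_2^2 . \qedhere
\end{align*}
\end{proof}

Consequently, $u$ controls $w$ at each individual time.

\begin{corollary}\label{corw}
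For $t\ge1$, we have $\|w(t)\|_{W^1_2(\Omega)}\le C(1+\|u(t)\|_2)$.
\end{corollary}

\begin{proof}
As $\ml$ is nonincreasing, \eqref{zbound} and \eqref{Lid} show that $\ml_1\le C$ on $[1,\infty)$. Since $u(\ln u-1)\ge-1$, this gives $a(w)\le C(1+\|u\|_2\|w\|_2)$.
\end{proof}

We next recall the Trudinger--Moser inequality, see \cite[Proposition~2.3]{CY1988} and \cite[Section~2]{NSY1997}.

\begin{proposition}\label{propTM}
For each $\eta>0$ there is $C_\eta>0$ such that
\begin{equation*}
\ln Z(\varphi)\le\Big(\frac1{8\pi}+\eta\Big)\|\nabla\varphi\|_2^2+C_\eta(1+\|\varphi\|_1), \qquad \varphi\in W^1_{2,+}(\Omega).
\end{equation*}
For radially symmetric functions in a ball, $8\pi$ may be replaced by $16\pi$.
\end{proposition}

In particular, if $\varphi$ is bounded in $W^1_{2,+}(\Omega)$, then $e^\varphi$ is bounded in $L_p(\Omega)$ for each $p<\infty$. The steady states of mass $M$ are described by the set
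\begin{equation*}
\ms_M:=\Big\{w_*\in W^2_{3,\mb}(\Omega) : Aw_*=\frac{m\,e^{w_*}}{Z(w_*)}\Big\}.
\end{equation*}

\begin{proposition}\label{propstat}
If \eqref{growup} fails, then there is $w_*\in\ms_M$, radially symmetric if the solution is, such that
\begin{equation*}
\ml(t)\ge-M\ln Z(w_*)-1-\frac1\theta, \qquad t>0.
\end{equation*}
\end{proposition}

\begin{proof}
By Corollary~\ref{corw}, $w(t_j)$ is bounded in $W^1_2(\Omega)$ along some sequence $t_j\to\infty$. Then $\ml(t_j)$ is bounded from below by \eqref{lower}, and so $\md\in L_1(1,\infty)$. Pick $s_j\in(t_j,t_j+1)$ with $\md(s_j)\to0$, and write $(u_j,v_j,w_j,z_j):=(u,v,w,z)(s_j)$. Since
\begin{equation*}
a(w_j-w(t_j))\le\int_{t_j}^{s_j}a(z)\dd t\le\int_1^\infty\md\dd t,
\end{equation*}
the sequence $(w_j)$ is bounded in $W^1_2(\Omega)$. Along a subsequence, $w_j\to w_*$ weakly in $W^1_2(\Omega)$ and almost everywhere. As $(e^{w_j})$ is bounded in $L_3(\Omega)$, also $e^{w_j}\to e^{w_*}$ in $L_2(\Omega)$.

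Set $\psi_j:=(u_je^{-w_j})^{1/2}$. Since $w_j\ge0$, we have $\|\psi_j\|_2^2\le M$ and $4\|\nabla\psi_j\|_2^2\le\md(s_j)$. A subsequence of $(\psi_j)$ thus converges in $L_4(\Omega)$ to a constant, and $u_j=\psi_j^2e^{w_j}$ converges in $L_1(\Omega)$ to a multiple of $e^{w_*}$. Moreover, $(r-s)^2\le(r+s)(r-s)(\ln r-\ln s)$ for $r,s>0$, whence
\begin{equation*}
\|u_j-\theta v_j\|_1^2\le\|u_j+\theta v_j\|_1\,\md(s_j)\longrightarrow0 .
\end{equation*}
In view of $\|u_j+v_j\|_1=M$, we conclude that $v_j\to me^{w_*}/Z(w_*)$ in $L_1(\Omega)$. Finally, $z_j\to0$ in $L_2(\Omega)$. We pass to the limit in the weak form of $Aw_j=v_j-z_j$ and use elliptic regularity to get $w_*\in\ms_M$. The stated inequality follows from \eqref{lower} at $t=s_j$ and the monotonicity of $\ml$.
\end{proof}

%%%%%%%%%%%%%%%%
\section{Global existence}\label{sec3}
%%%%%%%%%%%%%%%%

We first list the standard properties of the Neumann heat semigroup $S(t)$ that we need. They carry over to $e^{-tA}=e^{-\alpha t}S(Dt)$. The semigroup is positive, it is analytic in $L_3(\Omega)$ with domain $W^2_{3,\mb}(\Omega)$, and it is strongly continuous in $W^1_3(\Omega)$, with
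\begin{equation}\label{smooth}
\|S(t)f\|_{W^{i+1}_3(\Omega)}\le Ct^{-1/2}\|f\|_{W^i_3(\Omega)}, \qquad i\in\{0,1\},
\end{equation}
on bounded time intervals \cite{Am1993}. For $1\le q\le p\le\infty$ and all $t>0$,
\begin{equation}\label{LpLq}
\|S(t)f\|_p\le C\big(1+t^{\frac1p-\frac1q}\big)\|f\|_q, \qquad \|\nabla S(t)f\|_p\le Ct^{\frac1p-\frac1q-\frac12}\|f\|_q,
\end{equation}
see \cite[Lemma~1.3]{Wi2010}. Finally, let $y$ be given by Duhamel's formula on $(0,T)$ with a source $f\in L_1((0,T);L_3(\Omega))$. Then, by \cite[Chapter~4]{Lu1995}:
\begin{enumerate}
\item[(R1)] if $f$ is locally bounded in $L_3(\Omega)$, then $y$ is locally H\"older continuous from $(0,T)$ to $W^1_3(\Omega)$;
\item[(R2)] if $f$ is locally H\"older continuous in $L_3(\Omega)$, then $y$ belongs to $C((0,T);W^2_{3,\mb}(\Omega))$ and to $C^1((0,T);L_3(\Omega))$.
\end{enumerate}

\subsection{Local well-posedness}

Since $W^1_3(\Omega)$ is an algebra,
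\begin{equation}\label{alg}
\|\dv(u\nabla w)\|_3\le C\|u\|_{W^1_3(\Omega)}\|w\|_{W^2_3(\Omega)},
\end{equation}
and this is enough for a contraction argument.

\begin{proposition}\label{proploc}
For data as in Theorem~\ref{thm1}, problem \eqref{sys} has a unique maximal weak solution with the regularity \eqref{class} on an interval $[0,T_m)$. If $w_0\in W^2_{3,\mb}(\Omega)$, then $T_m$ has a positive lower bound which is uniform for $(u_0,v_0,w_0)$ in bounded subsets of $W^1_3(\Omega;\RR^2)\times W^2_{3,\mb}(\Omega)$.
\end{proposition}

\begin{proof}
Let $T\le1$ and $X:=C([0,T];W^1_3(\Omega))$. For $u\in X$, let $v_u$ and $w_u$ solve the linear equations \eqref{eqv} and \eqref{eqw} with data $v_0$ and $w_0$, and set
\begin{equation*}
\Gamma u(t):=S(t)u_0+\int_0^tS(t-s)\big(\theta v_u-u-\dv(u\nabla w_u)\big)(s)\dd s .
\end{equation*}
Write $[w]:=\sup_{0<t\le T}t^{1/2}\|w(t)\|_{W^2_3(\Omega)}$ and $\omega(T):=[e^{-tA}w_0]$. By \eqref{smooth} and the density of $W^2_{3,\mb}(\Omega)$ in $W^1_3(\Omega)$, we have $\omega(T)\to0$ as $T\to0$. Moreover, $\omega(T)\le CT^{1/2}\|w_0\|_{W^2_3(\Omega)}$ if $w_0\in W^2_{3,\mb}(\Omega)$.

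Fix any $\varrho\ge1+\|v_0\|_{W^1_3(\Omega)}+\sup_{t\le1}\|S(t)u_0\|_{W^1_3(\Omega)}$. For $u,\tilde u$ in the closed ball of radius $\varrho$ in $X$, \eqref{smooth} gives
\begin{equation*}
[w_u]\le\omega(T)+C\varrho T, \qquad [w_u-w_{\tilde u}]\le CT\|u-\tilde u\|_X .
\end{equation*}
Using \eqref{smooth}, \eqref{alg}, and $\int_0^t(t-s)^{-1/2}s^{-1/2}\dd s=\pi$, we deduce
\begin{equation*}
\|\Gamma u-S(\cdot)u_0\|_X\le\delta\varrho, \qquad \|\Gamma u-\Gamma\tilde u\|_X\le\delta\|u-\tilde u\|_X,
\end{equation*}
with $\delta:=C(\omega(T)+\varrho T+T^{1/2})$. As $\delta\to0$ when $T\to0$, the first estimate also shows that $\Gamma u$ is continuous at $t=0$. For small $T$, the map $\Gamma$ is therefore a contraction of the ball.

A triple $(u,v,w)$ is a weak solution on $[0,T]$ if and only if $u=\Gamma u$, $v=v_u$, and $w=w_u$, as one sees by testing with Neumann eigenfunctions. Indeed, the time derivatives of $u$ and $w$ are then given by the equations and are continuous in $W^1_{3/2}(\Omega)'$. Since $\varrho$ may be taken arbitrarily large, uniqueness follows as well.
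\end{proof}

\subsection{Smoothness and positivity}

The function $z$ solves a linear heat equation with source $\partial_tv=u-\theta v$. More precisely, we have the following result.

\begin{lemma}\label{lemreg}
The functions $u$, $w$, and $z$ belong to $C((0,T_m);W^2_{3,\mb}(\Omega))$ and to $C^1((0,T_m);L_3(\Omega))$. For $0<\tau\le t<T_m$,
\begin{equation}\label{duhz}
z(t)=e^{-(t-\tau)A}z(\tau)+\int_\tau^te^{-(t-s)A}(u-\theta v)(s)\dd s .
\end{equation}
If $w_0\in W^2_{3,\mb}(\Omega)$, then \eqref{duhz} also holds for $\tau=0$, with $z(0)=v_0-Aw_0$.
\end{lemma}

\begin{proof}
Since $v\in C^1([0,T_m);L_3(\Omega))$, (R2) applies to $w$, and differentiating Duhamel's formula for $w$ gives \eqref{duhz}. By (R1) and \eqref{alg}, both $z$ and $u$ are locally H\"older continuous in $W^1_3(\Omega)$, and hence so is $w=A^{-1}(v-z)$ in $W^2_3(\Omega)$. Using \eqref{alg} again, we may now apply (R2) to $u$ and $z$.
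\end{proof}

\begin{lemma}\label{lempos}
The solution is nonnegative, $\|(u+v)(t)\|_1=M$ on $[0,T_m)$, and $u$ and $v$ are positive in $(0,T_m)\times\overline\Omega$. For each $\tau\in(0,T_m)$, the function $z$ is bounded in $L_3(\Omega)$ on $[\tau,T_m)$.
\end{lemma}

\begin{proof}
Integrating \eqref{equ} and \eqref{eqv} gives $\int_\Omega(u+v)\dd x=M$. By Kato's inequality and the identity $\operatorname{sign}(u)\dv(u\nabla w)=\dv(|u|\nabla w)$,
\begin{equation*}
\ddt\int_\Omega(|u|+|v|)\dd x\le\int_\Omega(\operatorname{sign}u-\operatorname{sign}v)(\theta v-u)\dd x\le0 .
\end{equation*}
Thus $\int_\Omega(|u|+|v|)\dd x\le M=\int_\Omega(u+v)\dd x$. This means that $u,v\ge0$, and then $w\ge0$.

Next, $\ddt\|u\|_1=\theta M-(1+\theta)\|u\|_1$, so that $u(t)\not\equiv0$ for $t>0$. In the equation
\begin{equation*}
\partial_tu-\Delta u+\nabla w\cdot\nabla u+(1+\Delta w)u=\theta v\ge0,
\end{equation*}
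the coefficients and the source are locally H\"older continuous in $(0,T_m)\times\overline\Omega$, by Lemma~\ref{lemreg} and $D\Delta w=z+\alpha w-v$. Hence $u$ is a classical solution there, and it is positive by the strong maximum principle and Hopf's lemma. The positivity of $v$ follows from \eqref{eqv}.

Finally, $\|u-\theta v\|_1\le(1+\theta)M$, while \eqref{LpLq} gives
\begin{equation}\label{L1L3}
\int_0^\infty\|e^{-sA}\|_{L_1(\Omega)\to L_3(\Omega)}\dd s\le C\int_0^\infty e^{-\alpha s}(1+s^{-2/3})\dd s<\infty .
\end{equation}
The bound on $z$ now follows from \eqref{duhz}.
\end{proof}

\subsection{A linear estimate and global existence}

Fix $t_0\in(0,T_m)$. For $t\in[t_0,T_m)$ and $k\ge0$, set
\begin{equation*}
U(t):=\sup_{[t_0,t]}\|u\|_\infty, \qquad V(t):=\sup_{[t_0,t]}\|v\|_\infty, \qquad \mu_k:=\sup_{[t_0,T_m)}\|(v-k)_+\|_1\le M .
\end{equation*}

\begin{lemma}\label{lemsup}
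There is $C_1>0$ such that, for all $k\ge0$ and $t\in[t_0,T_m)$,
\begin{equation}\label{key}
U(t)\le C_1\big(1+k^2+\mu_kV(t)+\sqrt{V(t)}\big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{LpLq},
\begin{equation}\label{minbound}
\|\nabla S(s)f\|_\infty\le C\min\big\{s^{-1/2}\|f\|_\infty,\ s^{-3/2}\|f\|_1\big\}, \qquad s>0 .
\end{equation}
By duality, \eqref{LpLq} gives the same bound for $\|S(s)\dv f\|_\infty$ when $f$ is a vector field tangent to $\partial\Omega$. We also note that
\begin{equation}\label{minint}
\int_0^\infty\min\{b\,s^{-1/2},\ c\,s^{-3/2}\}\dd s=4\sqrt{bc}, \qquad b,c\ge0 .
\end{equation}

Let $G(t):=\sup_{[t_0,t]}\|\nabla w\|_\infty$. In Duhamel's formula for $w$, started from $w(t_0)\in W^2_{3,\mb}(\Omega)$, write $v=\min\{v,k\}+(v-k)_+$. The first part contributes at most $Ck\int_0^\infty e^{-\alpha s}s^{-1/2}\dd s$ to $G$. The second part is bounded by $V$ in $L_\infty(\Omega)$ and by $\mu_k$ in $L_1(\Omega)$. Therefore, by \eqref{minbound} and \eqref{minint},
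\begin{equation*}
G\le C\big(1+k+\sqrt{\mu_kV}\big).
\end{equation*}
Next, by \eqref{equ},
\begin{equation*}
u(t)=e^{-(t-t_0)}S(t-t_0)u(t_0)+\int_{t_0}^te^{-(t-s)}S(t-s)\big(\theta v-\dv(u\nabla w)\big)(s)\dd s .
\end{equation*}
Here $\|u\nabla w\|_\infty\le GU$, $\|u\nabla w\|_1\le GM$, and $\|v\|_2\le\sqrt{MV}$. Treating the divergence term as above, and the term $\theta v$ by \eqref{LpLq} with $(p,q)=(\infty,2)$, we find
\begin{equation*}
U\le C\big(1+G\sqrt U+\sqrt V\big).
\end{equation*}
Hence $U\le C(1+G^2+\sqrt V)$, and \eqref{key} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
It remains to show that $T_m=\infty$. Suppose not. By \eqref{eqv} and \eqref{key} with $k=0$,
\begin{equation*}
V(t)\le V(t_0)+\int_{t_0}^tU(s)\dd s\le V(t_0)+C\int_{t_0}^t(1+V(s))\dd s,
\end{equation*}
so $V$ is bounded on $[t_0,T_m)$. By Lemma~\ref{lempos}, $w=A^{-1}(v-z)$ is then bounded in $W^2_3(\Omega)$, and \eqref{smooth} and \eqref{alg} yield
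\begin{equation*}
\|u(t)\|_{W^1_3(\Omega)}\le C+C\int_{t_0}^t(t-s)^{-1/2}\|u(s)\|_{W^1_3(\Omega)}\dd s .
\end{equation*}
By the singular Gronwall lemma, $u$ is bounded in $W^1_3(\Omega)$, and so is $v$ by \eqref{eqv}. Proposition~\ref{proploc} now extends the solution beyond $T_m$, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%
\section{Boundedness for subcritical mass}\label{sec4}
%%%%%%%%%%%%%%%%

We use Lemma~\ref{lemsup} with $t_0=1$. All we need from the Liapunov functional is that $v$ is uniformly integrable.

\begin{lemma}\label{lemui}
Under the assumptions of Theorem~\ref{thm2}, $\mu_k\to0$ as $k\to\infty$.
\end{lemma}

\begin{proof}
We have $m<4\pi D$ in case~(a) and $m<8\pi D$ in case~(b). Proposition~\ref{propTM} with $\eta$ small thus provides $\delta>0$ such that $J(w)\ge\delta a(w)-C$. Let $t\ge1$. Since $\ml(t)\le\ml(1)$, it follows from \eqref{lower} that $w(t)$ is bounded in $W^1_2(\Omega)$, so that $Z(w)\le Z(2w)\le C$. By \eqref{young},
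\begin{align*}
\ml(1)&\ge E(u,w)+\frac{E(\theta v,0)+E(\theta v,2w)}{2\theta}\\
&\ge-Z(w)+\frac{E(\theta v,0)-Z(2w)}{2\theta}.
\end{align*}
Hence $\int_\Omega\theta v(\ln(\theta v)-1)\dd x\le C$. As the integrand is at least $-1$, we obtain $\mu_k\le C/(\ln(\theta k)-1)$ for $\theta k>e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Choose $k$ with $C_1\mu_k\le\theta/2$. By \eqref{eqv} and \eqref{key},
\begin{equation*}
V(t)\le V(1)+\frac{U(t)}\theta\le C+\frac{V(t)}2+C\sqrt{V(t)}, \qquad t\ge1 .
\end{equation*}
Thus $V$ is bounded, and so is $U$ by \eqref{key}. On $[0,1]$ the solution is bounded by \eqref{class}. Finally, \eqref{eqw} gives $\|w(t)\|_\infty\le\|w_0\|_\infty+\alpha^{-1}\sup_{s\ge0}\|v(s)\|_\infty$.
\end{proof}

%%%%%%%%%%%%%%%%
\section{Blowup for supercritical mass}\label{sec5}
%%%%%%%%%%%%%%%%

In view of Proposition~\ref{propstat}, we have to bound $Z$ on $\ms_M$ and to find initial data for which $\ml$ is very negative. The first task rests on a local quantization lemma.

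\begin{lemma}\label{lemq}
Let $B\subset\RR^2$ be an open disk centered at $0$, let $K>0$ and $W_n$ be Lipschitz continuous functions on $\overline B$, and let $\beta>0$ and $0<\varepsilon_n\to0$. Assume that
\begin{equation*}
-\Delta W_n+\beta KW_n=f_n:=\varepsilon_nKe^{W_n} \qquad\text{in } B
\end{equation*}
in the sense of distributions, that $(W_n)$ is bounded in $L_3(B)$, and that $(f_n)$ is bounded in $L_1(B)$ and converges in $C_c(B)'$ to a measure $\nu$. Then, near the origin, $\nu$ is either $0$ or $8\pi\delta_0$.
\end{lemma}

\begin{proof}
Let $N(x):=-(\ln|x|)/(2\pi)$ and extend $f_n$ by zero outside $B$. The functions $W_n-N*f_n$ are bounded in $L_1(B)$, and their Laplacians $\beta KW_n$ are bounded in $L_3(B)$. By interior elliptic estimates,
\begin{equation}\label{rep}
f_n=\varepsilon_ne^{h_n+N*f_n} \ \text{ in } B, \qquad\text{with } (h_n) \text{ bounded in } W^1_{\infty,\mathrm{loc}}(B).
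\end{equation}

We first show that $\nu$ has finite support. Let $x\in B$ satisfy $\nu(\{x\})<4\pi$. Choose $r>0$ such that $B':=\overline{B_{2r}(x)}\subset B$ and $\nu(B')<4\pi$. Then $\sigma_n:=\int_{B'}f_n\dd y$ satisfies $\limsup\sigma_n<4\pi$. On $B_r(x)$, the contribution of $B\setminus B'$ to $N*f_n$ is bounded. By \eqref{rep} and Jensen's inequality,
\begin{equation*}
\int_{B_r(x)}f_n\dd y\le C\varepsilon_n\int_{B'}\Big(\int_{B_r(x)}|y-y'|^{-\sigma_n/(2\pi)}\dd y\Big)\frac{f_n(y')}{\sigma_n}\dd y'\le C\varepsilon_n
\end{equation*}
for large $n$. So $\nu$ vanishes near $x$. Its support therefore consists of atoms of mass at least $4\pi$, and there are finitely many of them.

Replacing $B$ by a smaller disk, for which \eqref{rep} holds with a new $h_n$, we may assume that $\nu=\sigma\delta_0$ in a neighborhood of $\overline B$. Then $\int_Bf_n\dd x\to\sigma$, and $\int_{B\setminus B_r(0)}f_n\dd x\to0$ for each $r>0$. Take $Y\in C_c^\infty(B;\RR^2)$ with $Y(x)=x$ near $0$. By \eqref{rep}, $\nabla f_n=f_n(\nabla h_n+\nabla N*f_n)$. We multiply by $Y$, integrate, and symmetrize the double integral to obtain
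\begin{align*}
&\int_Bf_n\,(\dv Y+Y\cdot\nabla h_n)\dd x\\
&\qquad=\frac1{4\pi}\int_B\int_B\frac{(Y(x)-Y(y))\cdot(x-y)}{|x-y|^2}f_n(x)f_n(y)\dd x\dd y .
\end{align*}
On the left, $\dv Y=2$ near $0$ and $|Y\cdot\nabla h_n|\le C|x|$. On the right, the kernel is bounded and equals $1$ near $(0,0)$. Letting $n\to\infty$ gives $2\sigma=\sigma^2/(4\pi)$, that is, $\sigma\in\{0,8\pi\}$.
\end{proof}

\begin{proposition}\label{propZ}
\begin{enumerate}
\item[(a)] If $m\notin4\pi D\NN$, then $Z$ is bounded on $\ms_M$.
\item[(b)] If $\Omega=B_R(0)$ and $m\ne8\pi D$, then $Z$ is bounded on the set of radially symmetric elements of $\ms_M$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $w_n\in\ms_M$ and $Z(w_n)\to\infty$. With $\beta:=\alpha/D$ and $\varepsilon_n:=m/(DZ(w_n))$,
\begin{equation*}
-\Delta w_n+\beta w_n=\varepsilon_ne^{w_n}, \qquad \|\varepsilon_ne^{w_n}\|_1=\frac mD .
\end{equation*}
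Since $A^{-1}=\int_0^\infty e^{-sA}\dd s$, the sequence $(w_n)$ is bounded in $L_3(\Omega)$ by \eqref{L1L3}. Along a subsequence, $\varepsilon_ne^{w_n}$ converges weakly-$*$ to a measure $\lambda$ on $\overline\Omega$ of mass $m/D$. Near any point $x_0\in\Omega$, Lemma~\ref{lemq} with $K=1$ shows that $\lambda$ is $0$ or $8\pi\delta_{x_0}$.

Now let $x_0\in\partial\Omega$. Take a smooth simply connected subdomain of $\Omega$ that coincides with $\Omega$ near $x_0$. By the Kellogg--Warschawski theorem \cite[Theorems~3.5 and~3.6]{Po1992}, its Riemann map extends to a smooth diffeomorphism of the closures. This provides a smooth conformal diffeomorphism $\Phi$ from a closed half-disk onto a neighborhood of $x_0$ in $\overline\Omega$, which maps the diameter into $\partial\Omega$ and the center $0$ to $x_0$. Let $W_n$ and $K$ be the even extensions of $w_n\circ\Phi$ and $|\Phi'|^2$ to the whole disk. Thanks to the Neumann condition, which $\Phi$ preserves, they satisfy the assumptions of Lemma~\ref{lemq}. The limit $\nu$ is the sum of the pullback of $\lambda$ and its mirror image. Hence, near $x_0$, the measure $\lambda$ is $0$ or $4\pi\delta_{x_0}$.

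By compactness of $\overline\Omega$, $\lambda$ is a finite sum of atoms of mass $4\pi$ or $8\pi$, and so $m\in4\pi D\NN$. If the $w_n$ are radially symmetric, then $\lambda$ is also invariant under rotations. This forces $\lambda=8\pi\delta_0$ and $m=8\pi D$.
\end{proof}

We turn to the initial data.

\begin{proposition}\label{propdata}
Assume that $m>4\pi D$, or that $\Omega=B_R(0)$ and $m>8\pi D$. Then there are data in $\mi_M$, radially symmetric in the second case, with $w_0\in W^2_{3,\mb}(\Omega)$ and with $\ml(0)$ as negative as we wish.
\end{proposition}

\begin{proof}
Given a Lipschitz continuous function $\varphi$, set
\begin{equation*}
v_0:=\frac{m\,e^\varphi}{Z(\varphi)}, \qquad u_0:=\theta v_0, \qquad w_0:=A^{-1}v_0\in W^2_{3,\mb}(\Omega).
\end{equation*}
These data belong to $\mi_M$, and $z(0)=0$. Since $w_0$ minimizes $\psi\mapsto a(\psi)/2-\int_\Omega v_0\psi\dd x$ over $W^1_2(\Omega)$,
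\begin{align*}
\frac{\ml(0)}{1+\theta}&=\int_\Omega v_0(\ln(\theta v_0)-1-w_0)\dd x+\frac{a(w_0)}2\\
&\le\int_\Omega v_0(\ln(\theta v_0)-1-\varphi)\dd x+\frac{a(\varphi)}2=J(\varphi)+m\ln(\theta m)-m .
\end{align*}
Choose $x_0\in\partial\Omega$ and $\kappa:=\pi$ in the first case, and $x_0:=0$ and $\kappa:=2\pi$ in the second. The length of $\Omega\cap\partial B_r(x_0)$ is then $\kappa r+O(r^2)$ as $r\to0$. For small $\varepsilon>0$, the function $\varphi(x):=-4\ln\max\{|x-x_0|,\varepsilon\}$ therefore satisfies
\begin{equation*}
\|\varphi\|_2\le C, \qquad \|\nabla\varphi\|_2^2\le16\kappa|\ln\varepsilon|+C, \qquad Z(\varphi)\ge\frac{|\Omega\cap B_\varepsilon(x_0)|}{\varepsilon^4}\ge\frac1{C\varepsilon^2},
\end{equation*}
with $C$ independent of $\varepsilon$. Thus $J(\varphi)\le2(4\kappa D-m)|\ln\varepsilon|+C$, which tends to $-\infty$ as $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
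Let $Z_M<\infty$ be the bound given by Proposition~\ref{propZ}. Choose data as in Proposition~\ref{propdata} with
\begin{equation*}
\ml(0)<-M\ln Z_M-1-\frac1\theta .
\end{equation*}
Since $w_0\in W^2_{3,\mb}(\Omega)$, it follows from \eqref{class} and \eqref{duhz} with $\tau=0$ that $\ml$ is continuous at $t=0$. The same inequality thus holds for $\ml(t)$ with $t>0$. By Proposition~\ref{propstat}, this is possible only if \eqref{growup} holds.
\end{proof}

%%%%%%%%%%%%%%%%
\end{document}
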